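\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bp}{\mathbf{p}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\title{A short proof of H\"older continuity for doubly nonlinear anisotropic parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that non-negative, locally bounded solutions to equations modeled on
\[
u_t-\sum_{i=1}^N D_i\Big(|D_iu^{m_i}|^{p_i-2}D_iu^{m_i}\Big)=0,\qquad m_i>0,\quad p_i>1,
\]
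are locally H\"older continuous for nearly isotropic exponents, in a range containing the one considered by Ciani, Henriques, Savchenko and Skrypnik. A single differential inequality yields the expansion of positivity in the singular, degenerate and borderline regimes. An explicit bounded discontinuous solution shows that the closeness of the $p_i$, which is missing from their statement for the singular regime, cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\noindent This paper is about the interior regularity of non-negative solutions to parabolic equations with prototype
\[
u_t-\sum_{i=1}^N D_i\Big(u^{(m_i-1)(p_i-1)}|D_iu|^{p_i-2}D_iu\Big)=0,\qquad m_i>0,\quad p_i>1 .
\]
For isotropic equations of $p$-Laplace type with measurable coefficients, H\"older continuity is due to DiBenedetto \cite{DiB} when $p>2$ and to Chen and DiBenedetto \cite{CheDiB} when $p<2$. Shorter or unified proofs were given in \cite{GiaSurVes,HwaLie,Lia,CiaVes}. For isotropic doubly nonlinear equations we refer to \cite{PorVes,VesVes}, and to \cite{Mixed,Critical} for the regimes that mix singular and degenerate behavior.

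\noindent Much less is known when the exponents depend on the direction. Solutions can be unbounded \cite{Gia,Mar}. For bounded solutions of elliptic equations, H\"older continuity was obtained in \cite{DGV3} when the $p_i$ are close to each other. The parabolic theory was developed by Ciani, Henriques, Savchenko and Skrypnik in \cite{PartI,PartII,PartIII}. Our aim is to give a simpler proof of the H\"older continuity result of \cite{PartIII}.

\noindent As in that paper, let $\Omega\subset\mathbb{R}^N$ be a bounded domain, let $\Omega_T:=\Omega\times(0,T]$, and consider
\begin{equation}\label{eq}
u_t-\sum_{i=1}^N D_i a_i(x,t,u,Du)=0\quad\text{in }\Omega_T .
\end{equation}
The $a_i$ are Carath\'eodory functions and, for some constants $K_1,K_2>0$,
\begin{equation}\label{str}
\begin{cases}
\displaystyle\sum_{i=1}^N a_i\,D_iu^{m_-}\geqslant K_1\sum_{i=1}^N u^{(m_i-m_-)(p_i-1)}|D_iu^{m_-}|^{p_i},\\[3mm]
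\displaystyle|a_i|\leqslant K_2\,u^{\frac{(m_i-m_-)(p_i-1)}{p_i}}\Big(\sum_{j=1}^N u^{(m_j-m_-)(p_j-1)}|D_ju^{m_-}|^{p_j}\Big)^{\frac{p_i-1}{p_i}},\quad i=1,\dots,N .
\end{cases}
\end{equation}

\noindent{\bf Exponents.} Put $\lambda_i:=m_i(p_i-1)$. The subscripts $+$ and $-$ denote the maximum and the minimum over $i$. We compare the exponents with two reference numbers $p>1$ and $\lambda>0$, and set
\[
\Delta:=\max_i\max\big\{|p_i-p|,\,|\lambda_i-\lambda|\big\},\qquad
\varkappa:=p+N(\lambda-1),\qquad \bar\varkappa:=p+N(p-2).
\]
The numbers $\varkappa$, $\bar\varkappa$ of \cite{PartIII} correspond to the choice
\begin{equation}\label{means}
\frac1p=\frac1N\sum_{i=1}^N\frac1{p_i},\qquad \lambda=\frac pN\sum_{i=1}^N\frac{\lambda_i}{p_i}.
\end{equation}
For this choice $\lambda_-\leqslant\lambda\leqslant\lambda_+$ and $\Delta\leqslant\max\{p_+-p_-,\lambda_+-\lambda_-\}$.

\noindent{\bf Geometric setting.} For $\rho,\omega>0$ we write
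\[
\K_\rho:=\big\{|x_i|^{p_i}<\rho\ \ \forall i\big\},\qquad
Q_\rho:=\K_\rho\times(-\rho,0),\qquad
Q^\omega_\rho:=\big\{|x_i|^{p_i}<\rho\,\omega^{\lambda_i-1}\ \ \forall i\big\}\times(-\rho,0).
\]
Pointwise bounds, infima and oscillations are understood up to null sets.

\noindent{\bf Local weak solution.} A non-negative, locally bounded function $u$ is a local weak solution if
\[
u\in C_{loc}\big(0,T;L^{m_-+1}_{loc}(\Omega)\big),\qquad D_iu^{m_-}\in L^{p_i}_{loc},\quad i=1,\dots,N,
\]
and \eqref{eq} holds in the sense of distributions. Every locally bounded solution in the sense of \cite{PartIII} has these properties.

\noindent{\bf Main Results.}

\begin{theorem}\label{th1}
Let $p>1$ and $\lambda>0$ satisfy at least one of the conditions
\begin{equation}\label{range}
\text{\rm(A)}\quad \lambda<1\ \text{ and }\ p<2,\qquad\qquad
\text{\rm(B)}\quad \varkappa>0\ \text{ and }\ \bar\varkappa>0 .
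\end{equation}
There exist $\epsilon_*,\beta\in(0,1)$, depending only on $N,p,\lambda,K_1,K_2$, such that, if $\Delta\leqslant\epsilon_*$, then every non-negative, locally bounded, local weak solution to \eqref{eq}--\eqref{str} is locally H\"older continuous in $\Omega_T$ with exponent $\beta$.
\end{theorem}

\begin{theorem}\label{th2}
Let $N\geqslant4$, $p_1=2$, $p_2=\dots=p_N=4$, and let $m_1,\dots,m_N>0$ be arbitrary. The bounded, time-independent function
\[
u(x)=3+\arctan\frac{x_1}{x_2^2+\dots+x_N^2}
\]
is a local weak solution to an equation of the form \eqref{eq}--\eqref{str}. It has no representative that is continuous at $x=0$.
\end{theorem}

\noindent To compare these statements with \cite{PartIII}, choose $p$ and $\lambda$ as in \eqref{means}.
\begin{itemize}
\item Theorem 1.2 of \cite{PartIII} assumes that $\lambda_+>1$, that $\bar\varkappa>0$, and that $\lambda_+-\lambda_-$ and $p_+-p_-$ are small. Then $\varkappa>p-N(\lambda_+-\lambda_-)>0$ and (B) holds. So that theorem is contained in Theorem \ref{th1}.
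\item Theorem 1.1 of \cite{PartIII} assumes that $\lambda_+<1$, that $\varkappa>0$, and that $\lambda_+-\lambda_-$ is small. Then (A) holds if $p<2$, and (B) holds if $p\geqslant2$. So we recover that theorem \emph{under the additional hypothesis that $p_+-p_-$ is small}.
\item \emph{As printed, with no restriction on $p_+-p_-$, Theorem 1.1 of \cite{PartIII} is false.} In Theorem \ref{th2} choose the $m_i$ so that $\lambda_i=1-\frac1N$ for all $i$. Then $\lambda_+=\lambda_-<1$, $p=\frac{4N}{N+1}<N$ and $\varkappa=p-1>0$.
\end{itemize}
The additional hypothesis is implicit in \cite{PartIII}. Its introduction says informally that all the exponents must be close. Its Section 4.2 ends by invoking a continuity result of \cite{PartII}, which restricts the spread of the $p_i$ (see the discussion in \cite{CiaGalSkr}). Theorem \ref{th1} also covers the borderline values $\lambda=1$ and $p=2$. It does not require $p<N$, and in case (A) it does not require $\varkappa>0$.

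\noindent{\bf The method.} The proof in \cite{PartIII} treats three regimes separately. It uses an anisotropic embedding, four De Giorgi type lemmas, two integral Harnack inequalities, two theorems on the expansion of positivity from \cite{PartI}, and the continuity result of \cite{PartII}. The proof below uses one energy estimate and one De Giorgi iteration, at a fixed level and scale. It quotes only the textbook facts in Lemma \ref{known}.

\noindent The simplification comes from Lemma \ref{growth}. After a change of the time variable, $w=e^{\gamma\tau}u$ solves an equation of the same type with a source term $\gamma w$. This substitution is due to DiBenedetto, Gianazza and Vespri \cite{DGV1,DGV2}. The source is usually discarded because of its sign. We keep it and take $\gamma$ large. The source and the diffusion together then drive a weighted average of $w$, truncated at height $1$, close to its maximal value and hold it there. This replaces the shrinking of level sets and the lemmas with initial data.

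\noindent The other ideas are borrowed. Differential inequalities for weighted integrals of the solution go back to Nash and Moser \cite{Nas,Mos} and are central in \cite{CheDiB}. Estimate \eqref{iso} is a form of De Giorgi's isoperimetric lemma, and we balance source against diffusion as Modica and Mortola \cite{ModMor} balance potential against gradient. Absorbing the anisotropy by a late choice of $\Delta$ is the device of \cite{DGV3,PartI}. Retention of mass is used for mixed regimes in \cite{Mixed,PartIII,Critical}, following \cite{VesVes}. The final iteration is the standard one, also used in \cite{PartIII}.

\noindent{\bf Anisotropic $p$-Laplacian.} If all $m_i=1$ and $\lambda=p-1$, then \eqref{range} holds for every $p>1$, so only the closeness of the $p_i$ is needed. Theorem \ref{th2} shows that it cannot be dropped, even for elliptic equations. The example uses the coupling between directions that \eqref{str} allows, and it says nothing about the prototype equation.

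\section{Auxiliary Results}

\subsection{Classical facts and choice of constants}

\noindent The following statements can be found, for instance, in \cite[Chapter I]{DiB}.

\begin{lemma}\label{known}
Let $U\subset\mathbb{R}^N$ be a cube of side at most $2$.
\begin{enumerate}
\item[(a)] $\|f\|_{L^{N/(N-1)}(U)}\leqslant C(N)\|Df\|_{L^1(U)}$ for $f\in W^{1,1}_0(U)$.
\item[(b)] $\|f-\fint_Uf\|_{L^1(U)}\leqslant C(N)\|Df\|_{L^1(U)}$ for $f\in W^{1,1}(U)$.
\item[(c)] If $B>1$, $y_j\geqslant0$, $y_{j+1}\leqslant B^{j+1}y_j^{1+1/N}$ and $y_0\leqslant B^{-N-N^2}$, then $y_j\to0$.
\end{enumerate}
\end{lemma}

\noindent We fix three numbers $\theta,q,\delta$, depending only on $N,p,\lambda$. Choose $0<\theta<\min\{1,\lambda\}$, in such a way that $N(1-\theta)<p$ if $\varkappa>0$. Put $q:=\frac{p+1}{1-\theta}$. Then choose $\delta\in(0,1)$ so small that $\Delta\leqslant\delta$ implies
\begin{equation}\label{const}
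p_i\geqslant1+\delta,\qquad \lambda_i-\delta(p_i-1)\geqslant\theta,\qquad q-p_i\geqslant q\theta,
\end{equation}
and also
\begin{equation}\label{const2}
(1-\theta)\sum_{i=1}^N\frac1{p_i}\leqslant1-\delta\qquad\text{if }\varkappa>0 .
\end{equation}
We always assume $\Delta\leqslant\delta$. The \emph{data} are $N,p,\lambda$ and the structure constant $L$ introduced below. The letters $C,c$ denote positive constants depending only on the data. In particular, they do not depend on the individual $p_i$, $\lambda_i$.

\subsection{Two classes of functions}

\noindent Let $Q=U\times(t_1,t_2)$, where $U$ is a bounded box. Let $L\geqslant1$ and $\gamma\geqslant0$, and put
\[
\bl:=(\lambda_1,\dots,\lambda_N),\qquad \mu_i:=\lambda_i+1-p_i .
\]
A bounded, non-negative function $v\in C([t_1,t_2];L^1(U))$ belongs to $\cS(\bl,L,\gamma)$ in $Q$ if there is a field $A$, with $A_i\in L^{p_i/(p_i-1)}(Q)$, such that:
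\begin{enumerate}
\item[(i)] $v_t=\dv A+\gamma v$ in distributions, and $A=0$ a.e.\ on $\{v=0\}$;
\item[(ii)] $D_i\min\{\max\{v,h\},1\}\in L^{p_i}(Q)$ for all $h\in(0,1)$ and all $i$, so that $Dv$ is defined on $\{0<v<1\}$;
\item[(iii)] a.e.\ on $\{0<v<1\}$,
\begin{equation}\label{str2}
A\cdot Dv\geqslant\frac{E_v}{L},\qquad |A_i|\leqslant L\,v^{\frac{\mu_i}{p_i}}E_v^{1-\frac1{p_i}},\qquad\text{where}\quad E_v:=\sum_{j=1}^Nv^{\mu_j}|D_jv|^{p_j}.
\end{equation}
\end{enumerate}
We write $\cS(\bl,L):=\cS(\bl,L,0)$. The subclass $\cS^*(\bl,L)\subset\cS(\bl,L)$ is defined by removing the upper level $1$: we ask that $D_i\max\{v,h\}\in L^{p_i}(Q)$ for all $h>0$, and that \eqref{str2} hold on $\{v>0\}$.

\noindent We also use these classes with $\bl$ replaced by $\bp-1:=(p_1-1,\dots,p_N-1)$ and $\lambda$ replaced by $p-1$. The numbers $\theta,q,\delta$ are then chosen accordingly. With this replacement all the $\mu_i$ vanish, $\varkappa$ becomes $\bar\varkappa$, and $\Delta$ does not increase.

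\begin{lemma}\label{classes}
The following properties hold.
\begin{enumerate}
\item[(a)] A local weak solution to \eqref{eq}--\eqref{str} belongs to $\cS^*(\bl,L)$ in every $Q\Subset\Omega\times(0,T)$, with $L=L(N,p,\lambda,K_1,K_2)$.
\item[(b)] Let $\ell_i:=(\rho\,\omega^{\lambda_i-1})^{1/p_i}$ and
\[
u_{\rho,\omega}(x,t):=\omega^{-1}u(\ell_1x_1,\dots,\ell_Nx_N,\rho t).
\]
This rescaling turns the cylinder $Q^{\omega\omega'}_{\rho\rho'}$ into $Q^{\omega'}_{\rho'}$. It preserves $\cS^*(\bl,L)$ and, if $\omega=1$, also $\cS(\bl,L)$.
\item[(c)] If $u\in\cS^*(\bl,L)$ and $u\leqslant2$, then $2-u\in\cS(\bp-1,C)$. If moreover $u\geqslant\eta>0$, then $u\in\cS^*(\bp-1,L')$, where $L'$ depends only on the data and $\eta$.
\item[(d)] If $u\in\cS^*(\bp-1,L)$ in $Q$, then $u-\inf_Qu\in\cS^*(\bp-1,L)$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $A_i=a_i(x,t,u,Du)$. By \eqref{str}, this field has the required integrability and vanishes a.e.\ on $\{u=0\}$, where $Du^{m_-}=0$. The function $\max\{u,h\}$ is a Lipschitz function of $u^{m_-}$. On $\{u>0\}$ we have
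\[
u^{(m_i-m_-)(p_i-1)}|D_iu^{m_-}|^{p_i}=m_-^{p_i}\,u^{m_--1}\,u^{\mu_i}|D_iu|^{p_i}.
\]
Hence on this set \eqref{str} and \eqref{str2} are equivalent, up to the values of the constants.

(b) The field of $\tilde u=u_{\rho,\omega}$ is $\tilde A_i=\rho A_i/(\omega\ell_i)$. Condition \eqref{str2} is preserved because
\[
E_u=\frac{\omega^2}{\rho}E_{\tilde u},\qquad A\cdot Du=\frac{\omega^2}{\rho}\tilde A\cdot D\tilde u,\qquad
\frac{\rho}{\omega\ell_i}\,\omega^{\frac{\mu_i}{p_i}}\Big(\frac{\omega^2}{\rho}\Big)^{1-\frac1{p_i}}=1 .
\]

(c), (d) On every positive level set of $u$ we have $Du=0$, and hence $A=0$, almost everywhere. The weights $u^{\mu_i}$ are bounded above and below on $\{1<u<2\}$ and on $\{\eta\leqslant u\leqslant2\}$, and in (d) they equal $1$. The claims follow, with the field $-A$ for $2-u$ and the field $A$ otherwise.
\end{proof}

\subsection{The energy estimate}

\noindent For $0<k\leqslant1$ and $s\geqslant0$ put
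\[
\psi_k(s):=(k^\delta-s^\delta)_+,\qquad G_k(s):=\int_s^\infty\psi_k(z)\,dz .
\]

\begin{lemma}\label{energy}
Let $w\in\cS(\bl,L,\gamma)$ in $U\times(t_1,t_2)$. Let $0\leqslant\zeta\leqslant1$ be a Lipschitz function vanishing on $\partial U\times(t_1,t_2)$. Then, with $C$ independent of $\gamma$,
\begin{multline}\label{en}
\int_UG_k(w)\zeta^q\,dx\Big|_{t_1}^{t_2}
+\iint_{\{0<w<k\}}\Big(\frac{\delta}{2L}w^{\delta-1}E_w+\gamma w\psi_k(w)\Big)\zeta^q\,dxdt\\
\leqslant C\sum_{i=1}^N\iint_{\{w<k\}}(w\zeta^q)^\theta|D_i\zeta|^{p_i}\,dxdt+\iint G_k(w)\,\partial_t\zeta^q\,dxdt .
\end{multline}
\end{lemma}

\begin{proof}
For $0<h<k$ let $\psi(s):=\psi_k(\max\{s,h\})$, $G(s):=\int_s^\infty\psi$ and $\varphi:=\psi(w)\zeta^q$. The function $\varphi$ is bounded and vanishes on the lateral boundary, and $D_i\varphi\in L^{p_i}$ by (ii). We treat the time derivative as in \cite{AltLuc}. Let $[\,\cdot\,]_\varepsilon$ denote the average over $(t-\varepsilon,t)$. By the convexity of $G$ and by (i),
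\[
\frac{G(w(t))-G(w(t-\varepsilon))}{\varepsilon}\,\zeta^q\leqslant-\varphi\,\frac{w(t)-w(t-\varepsilon)}{\varepsilon}
=-\varphi\,\big(\dv[A]_\varepsilon+\gamma[w]_\varepsilon\big).
\]
Integrate over $U\times(t_1+\varepsilon,t_2)$, integrate by parts in $x$, and let $\varepsilon\to0$. This gives
\[
\int_UG(w)\zeta^q\,dx\Big|_{t_1}^{t_2}+\gamma\iint w\varphi\,dxdt\leqslant\iint A\cdot D\varphi\,dxdt+\iint G(w)\,\partial_t\zeta^q\,dxdt .
\]
On $\{w\geqslant k\}$ we have $D\varphi=0$. On $\{h<w<k\}$, the bound $\psi\leqslant1$, \eqref{str2} and Young's inequality give
\begin{align*}
A\cdot D\varphi&\leqslant-\frac\delta Lw^{\delta-1}E_w\zeta^q+qL\sum_i w^{\frac{\mu_i}{p_i}}E_w^{1-\frac1{p_i}}\zeta^{q-1}|D_i\zeta|\\
&\leqslant-\frac\delta{2L}w^{\delta-1}E_w\zeta^q+C\sum_iw^{\lambda_i-\delta(p_i-1)}\zeta^{q-p_i}|D_i\zeta|^{p_i},
\end{align*}
and $w^{\lambda_i-\delta(p_i-1)}\zeta^{q-p_i}\leqslant(w\zeta^q)^\theta$ by \eqref{const}. The set $\{w\leqslant h\}$ contributes at most $q\iint_{\{0<w\leqslant h\}}|A||D\zeta|$, which tends to $0$ with $h$. Letting $h\to0$ we obtain \eqref{en}.
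\end{proof}

\noindent We measure positivity with the function $F:=1-G_1/G_1(0)$. It is concave and Lipschitz, $F(0)=0$, and $F=1$ on $[1,\infty)$. Therefore
\begin{equation}\label{F}
\min\{s,1\}\leqslant F(s)\leqslant C\min\{s,1\}.
\end{equation}
For $R\geqslant1$ define
\[
\zeta_R(x):=\Big(1-\max_i|x_i|R^{-\frac1{p_i}}\Big)_+,\qquad
M_R[w](t):=\frac{\int F(w(x,t))\,\zeta_R^q\,dx}{\int\zeta_R^q\,dx}\in[0,1].
\]
This is a continuous function of $t$. Note that $|D_i\zeta_R|^{p_i}\leqslant1/R$ and that $\int\zeta_R^q\,dx=c(N,q)\,|\K_R|$. Take $k=1$ and $\zeta=\zeta_R$ in \eqref{en}, and use \eqref{F} and Jensen's inequality on the right-hand side. We obtain the differential inequality on which the proof rests:
\begin{equation}\label{ode}
M_R[w](t_2)-M_R[w](t_1)\geqslant\int_{t_1}^{t_2}\Big(c\,\mathcal D_R(t)-\frac CR\,M_R[w](t)^\theta\Big)dt,
\end{equation}
where
\[
\mathcal D_R(t):=\frac1{|\K_R|}\int_{\{0<w(\cdot,t)<1\}}\big(w^{\delta-1}E_w+\gamma w\psi_1(w)\big)\zeta_R^q\,dx\geqslant0 .
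\]

\subsection{A De Giorgi type lemma}

\begin{lemma}\label{DG}
There exists $\nu\in(0,1)$, depending only on the data, with the following property. If $w\in\cS(\bl,L,\gamma)$ in $Q_1$ and $M_1[w]\geqslant1-\nu$ on $(-1,0)$, then $w\geqslant\frac14$ in $(-\frac14,\frac14)^N\times(-\frac14,0)$.
\end{lemma}

\begin{proof}
For $j=0,1,\dots$ let
\[
k_j:=\tfrac14(1+2^{-j}),\qquad P_j:=(-k_j,k_j)^N\times(-k_j,0),\qquad B_j:=P_j\cap\{w<k_j\},\qquad y_j:=|B_j|,
\]
and let $B_j(t)$ be the section of $B_j$ at time $t$. Take a cutoff $\zeta$ that equals $1$ on $P_{j+1}$, vanishes on the parabolic boundary of $P_j$, and satisfies $|D\zeta|+|\zeta_t|\leqslant C2^j$. Set
\[
f:=\zeta^q\min\Big\{1,\frac{(k_j-w)_+}{k_j-k_{j+1}}\Big\}.
\]
Apply \eqref{en} with $k=k_j$ on the time intervals $(-k_j,t)$. Its right-hand side is at most $C^{j+1}y_j$. On $B_{j+1}$ we have $G_{k_j}(w)\geqslant c\,4^{-j}$, and on $\{k_{j+1}<w<k_j\}$ we have $|Dw|\leqslant N+Cw^{\delta-1}E_w$. Hence
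\[
\sup_t|B_{j+1}(t)|+\iint_{P_j}|Df|\,dxdt\leqslant C^{j+1}y_j .
\]
Since $f=1$ on $B_{j+1}$, Lemma \ref{known}(a) gives
\[
|B_{j+1}(t)|\leqslant C\,|B_{j+1}(t)|^{\frac1N}\int|Df(x,t)|\,dx .
\]
Integrating in time we find $y_{j+1}\leqslant C^{j+1}y_j^{1+1/N}$. Finally, $|B_0(t)|\leqslant C(1-M_1[w](t))$, so $y_0\leqslant C\nu$. For small $\nu$, Lemma \ref{known}(c) gives $y_j\to0$.
\end{proof}

\section{Expansion of positivity}

\noindent We first show that a strong source spreads any initial amount of positivity over most of the cube.

\begin{lemma}\label{growth}
For every $a\in(0,\frac12)$ there exists $\gamma_a\geqslant1$, depending only on the data and $a$, with the following property. Let $\gamma\geqslant\gamma_a$ and $\tau_*\geqslant1$, and let $w\in\cS(\bl,L,\gamma)$ in $\K_1\times(0,\tau_*)$. If $M_1[w](0)>a$, then
\[
M_1[w](\tau)\geqslant1-a\qquad\text{for all }\tau\in[1,\tau_*].
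\]
\end{lemma}

\begin{proof}
Write $M=M_1[w]$. We estimate $\mathcal D_1$ from below at almost every time at which $a\leqslant M\leqslant1-a$.

Let $\bar w$ be the mean of $\min\{w,1\}$ over $\K_1=(-1,1)^N$. By \eqref{F}, $M\leqslant C\bar w$ and $1-M\leqslant C(1-\bar w)$. Thus $ca\leqslant\bar w\leqslant1-ca$. For $0<h<\frac14$ put
\[
U:=(-1+h,1-h)^N,\qquad g:=\min\{\max\{w,h\},1-h\},\qquad \Sigma:=U\cap\{h<w<1-h\}.
\]
The mean $\bar g$ of $g$ over $U$ satisfies $|\bar g-\bar w|\leqslant(N+1)h$. So we can fix $h$, depending only on the data and $a$, such that $2h\leqslant\bar g\leqslant1-2h$. Then
\begin{equation}\label{iso}
h^2\leqslant(\bar g-h)(1-h-\bar g)=\fint_U(g-h)(1-h-g)\,dx+\fint_U(g-\bar g)^2dx\leqslant C\int_\Sigma\big(1+|Dw|\big)\,dx .
\end{equation}
In the last step we used that the first integrand vanishes outside $\Sigma$, together with $(g-\bar g)^2\leqslant|g-\bar g|$ and Lemma \ref{known}(b).

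On $\Sigma$ we have $\zeta_1\geqslant h$ and $h<w<1-h$. Moreover $\gamma+|\xi|^{p_i}\geqslant\gamma^{1-1/p_i}|\xi|\geqslant\gamma^{\delta/2}|\xi|$ for $\gamma\geqslant1$, by \eqref{const}. Hence, with constants $c_a>0$ depending only on the data and $a$,
\[
\mathcal D_1\geqslant c_a\int_\Sigma\Big(\gamma+\sum_i|D_iw|^{p_i}\Big)dx\geqslant c_a\,\gamma^{\frac\delta2}\int_\Sigma\big(1+|Dw|\big)\,dx\geqslant c_a\,\gamma^{\frac\delta2}.
\]
If $\gamma_a$ is large enough, \eqref{ode} now gives
\[
M(\tau_2)-M(\tau_1)\geqslant\tau_2-\tau_1\qquad\text{whenever } a\leqslant M\leqslant1-a\ \text{ on }[\tau_1,\tau_2].
\]
So the continuous function $M$ cannot cross any subinterval of $[a,1-a]$ downwards. It therefore stays above $a$, is at least $1-a$ at some time in $[0,1]$, and remains at least $1-a$ afterwards.
\end{proof}

\begin{propo}\label{expansion}
For every $\alpha\in(0,1)$ there exists $b_\alpha>0$, depending only on the data and $\alpha$, with the following property. Suppose that
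\[
\lambda<1\ \text{ and }\ 0<b\leqslant b_\alpha,\qquad\text{or}\qquad\varkappa>0\ \text{ and }\ b\geqslant b_\alpha .
\]
Then there exist $R\geqslant1$ and $\eta,r,\epsilon\in(0,1)$, depending only on the data, $\alpha$ and $b$, such that, if $\Delta\leqslant\epsilon$ and $v\in\cS(\bl,L)$ in $\K_R\times(-b,0)$, then
\[
M_1[v](-b)\geqslant\alpha\qquad\Longrightarrow\qquad v\geqslant\eta\ \text{ in }Q_r .
\]
\end{propo}

\begin{proof}
We use Lemmas \ref{DG} and \ref{growth} with $2L$ in place of $L$, and set
\[
a:=\tfrac12\min\{\alpha,\nu\},\qquad b_\alpha:=\int_0^2e^{\gamma_a(\lambda-1)s}\,ds .
\]

\noindent{\bf Step 1: $\lambda<1$ and $b\leqslant b_\alpha$, or $\lambda\geqslant1$ and $b\geqslant b_\alpha$.} Here $R=1$. Choose $\gamma\geqslant\gamma_a$ and $\tau_*\geqslant2$ such that
\[
t(\tau):=-b+\int_0^\tau e^{\gamma(\lambda-1)s}\,ds\qquad\text{satisfies}\qquad t(\tau_*)=0 .
\]
To do so, keep $\tau_*=2$ and increase $\gamma$ if $\lambda<1$, and keep $\gamma=\gamma_a$ and increase $\tau_*$ if $\lambda\geqslant1$. With $k:=e^{-\gamma\tau}$, define on $\K_1\times(0,\tau_*)$
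\[
w(x,\tau):=k^{-1}v(x,t(\tau)),\qquad \tilde A(x,\tau):=k^{-\lambda}A(x,t(\tau)).
\]
Then $w_\tau=\dv\tilde A+\gamma w$. Since $k\leqslant1$, the function $w$ inherits (ii), and $0<v<1$ wherever $0<w<1$.

Let $\epsilon:=\min\{\delta,\frac{\log2}{\gamma\tau_*}\}$, so that $\frac12\leqslant k^{\lambda_i-\lambda}\leqslant2$ for all $i$. Then $E_v=\sum_jk^{\lambda_j+1}w^{\mu_j}|D_jw|^{p_j}$ lies between $\frac12k^{\lambda+1}E_w$ and $2k^{\lambda+1}E_w$. Consequently, on $\{0<w<1\}$,
\[
\tilde A\cdot Dw=\frac{A\cdot Dv}{k^{\lambda+1}}\geqslant\frac{E_w}{2L},\qquad
|\tilde A_i|\leqslant L\,k^{\frac{\lambda_i-\lambda}{p_i}}w^{\frac{\mu_i}{p_i}}(2E_w)^{1-\frac1{p_i}}\leqslant2L\,w^{\frac{\mu_i}{p_i}}E_w^{1-\frac1{p_i}} .
\]
Thus $w\in\cS(\bl,2L,\gamma)$, and $M_1[w](0)\geqslant\alpha>a$. Lemma \ref{growth} gives $M_1[w]\geqslant1-\nu$ on $[\tau_*-1,\tau_*]$. Lemma \ref{DG} then gives $w\geqslant\frac14$ in $(-\frac14,\frac14)^N\times(\tau_*-\frac14,\tau_*)$. This is the claim, with
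\[
\eta=\tfrac14e^{-\gamma\tau_*},\qquad r=\min\big\{4^{-p-1},\,|t(\tau_*-\tfrac14)|\big\}.
\]

\noindent{\bf Step 2: $\lambda<1$, $\varkappa>0$ and $b$ arbitrary.} We show that a large cube retains some mass up to time $0$. Let $n:=\sum_i1/p_i\leqslant N$. Since $\zeta_R\geqslant\zeta_1$ and $\int\zeta_R^q=R^n\int\zeta_1^q$, we have
\[
M_R[v](-b)\geqslant m:=\alpha R^{-n}.
\]
If $M_R[v](t)<m$, apply \eqref{ode} starting from the last time before $t$ at which $M_R[v]=m$. By \eqref{const2},
\[
M_R[v](t)\geqslant m-\frac{Cb}{R}\,m^\theta\geqslant m\big(1-Cb\,\alpha^{\theta-1}R^{-\delta}\big)\geqslant\frac m2,
\]
once $R$ is fixed large in terms of the data, $\alpha$ and $b$. Hence $M_R[v]\geqslant\alpha':=\frac12\alpha R^{-N}$ on $[-b,0]$.

The function $v_{R,1}$ belongs to $\cS(\bl,L)$ in $\K_1\times(-b/R,0)$, and $M_1[v_{R,1}]\geqslant\alpha'$ at all times. Apply Step 1 to it, with $\alpha'$ and $\min\{b/R,b_{\alpha'}\}$ in place of $\alpha$ and $b$. We obtain $v\geqslant\eta$ in $Q_{Rr}\supset Q_r$.
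\end{proof}

\section{Proving Theorem \ref{th1}}

\subsection{Reducing the oscillation}

\begin{propo}\label{alternative}
Assume \eqref{range}. There exist $\eta,r,\epsilon\in(0,1)$, depending only on the data, such that, if $\Delta\leqslant\epsilon$, $u\in\cS^*(\bl,L)$ in $Q_1$ and $u\leqslant2$, then
\[
\text{either}\quad u\geqslant\eta\ \text{ in }Q_r,\qquad\text{or}\quad u\leqslant2-\eta\ \text{ in }Q_r .
\]
\end{propo}

\begin{proof}
We have $u\in\cS(\bl,L)$ and, by Lemma \ref{classes}(c), $2-u\in\cS(\bp-1,C)$. Observe that $\zeta_1\geqslant\frac1{4N}$ on at least three quarters of $\K_1$. So, in either class, a function with $v(\cdot,t)\geqslant1$ on half of $\K_1$ satisfies $M_1[v](t)\geqslant\alpha$, where $\alpha>0$ depends only on the data.

For this $\alpha$, Proposition \ref{expansion} provides one threshold $b_\alpha$ for each of the two classes. In case (A), both $\lambda$ and $p-1$ are less than $1$, and we let $b$ be the smaller threshold. In case (B), both $\varkappa$ and $\bar\varkappa$ are positive, and we let $b$ be the larger one. In either case Proposition \ref{expansion} applies to both classes with the same $b$.

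Let $R_*$ be the maximum of $b$ and the two resulting values of $R$. The function $\tilde u:=u_{1/R_*,1}$ is defined in $Q_{R_*}$. At time $-b$, one of $\tilde u$ and $2-\tilde u$ is at least $1$ on half of $\K_1$. By Proposition \ref{expansion}, that function is at least $\eta$ in $Q_r$, where for each of $\eta,r,\epsilon$ we take the smaller of the two values. Scaling back and renaming $r/R_*$ as $r$ completes the proof.
\end{proof}

\subsection{The iterative procedure}

\begin{propo}\label{decay}
Assume \eqref{range}. There exist $\epsilon_*,\beta\in(0,1)$ and $C$, depending only on the data, such that, if $\Delta\leqslant\epsilon_*$, $u\in\cS^*(\bl,L)$ in $Q_1$ and $u\leqslant2$, then
\begin{equation}\label{holder}
\osc_{Q_\rho}u\leqslant C\rho^\beta\qquad\text{for all }0<\rho\leqslant1 .
\end{equation}
\end{propo}

\begin{proof}
With $\eta$ and $r$ from Proposition \ref{alternative}, set
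\[
\sigma:=1-\tfrac\eta2,\qquad \omega_j:=\sigma^j,\qquad \rho_j:=(r\sigma)^j,\qquad Q^{(j)}:=Q^{\omega_j}_{\rho_j},\qquad d:=r\sigma^{\lambda+1},
\]
and define $\beta_0\in(0,1)$ by $d^{\beta_0}=\sigma$. Since $0<\lambda_i\leqslant\lambda+1$,
\[
Q^{(j+1)}\subset Q^{\omega_j}_{r\rho_j}\subset Q^{(j)},\qquad\text{and}\qquad Q_{sd^j}\subset Q^{\omega_j}_{s\rho_j}\quad\text{for all }s>0 .
\]
If $u\leqslant2\omega_j$ in $Q^{(j)}$, then Proposition \ref{alternative}, applied to $u_{\rho_j,\omega_j}$, shows that
\begin{equation}\label{step}
\text{either}\quad u\geqslant\eta\,\omega_j\ \text{ in }Q^{\omega_j}_{r\rho_j},\qquad\text{or}\quad u\leqslant2\omega_{j+1}\ \text{ in }Q^{\omega_j}_{r\rho_j}.
\end{equation}

\noindent{\bf The case $\bl=\bp-1$, $\lambda=p-1$.} Here \eqref{range} holds for every $p>1$. Suppose that $\osc_{Q^{(j)}}u\leqslant2\omega_j$. By Lemma \ref{classes}(d) we may apply \eqref{step} to $u-\inf_{Q^{(j)}}u$, and both alternatives give $\osc_{Q^{(j+1)}}u\leqslant2\omega_{j+1}$. By induction $\osc_{Q_{d^j}}u\leqslant2\sigma^j$ for all $j$, which proves \eqref{holder}.

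\noindent{\bf The general case.} Let $J\in\{0,1,\dots,\infty\}$ be maximal such that $u\leqslant2\omega_j$ in $Q^{(j)}$ for all integers $0\leqslant j\leqslant J$. If $d^{j+1}<\rho\leqslant d^j$ for some $j\leqslant J$, then
\[
\osc_{Q_\rho}u\leqslant2\sigma^j\leqslant C\rho^{\beta_0}.
\]
It remains to consider $J<\infty$ and $\rho=s\,d^{J+1}$ with $0<s\leqslant1$. By the maximality of $J$, the first alternative in \eqref{step} holds for $j=J$. Thus $v:=u_{r\rho_J,\omega_J}$ satisfies $\eta\leqslant v\leqslant2$ in $Q_1$. By Lemma \ref{classes}(c), $v\in\cS^*(\bp-1,L')$, where $L'$, like $\eta$, depends only on the data.

The previous case therefore applies to $v$, provided $\epsilon_*$ is small in terms of the data. Let $\beta_1$ be the exponent it gives, and put $\beta:=\min\{\beta_0,\beta_1\}$. Since $d\leqslant r$, we have $Q_\rho\subset Q^{\omega_J}_{sr\rho_J}$, and so
\[
\osc_{Q_\rho}u\leqslant\omega_J\osc_{Q_s}v\leqslant C\,d^{J\beta_0}s^{\beta_1}\leqslant C\rho^\beta. \qedhere
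\]
\end{proof}

\noindent{\bf The proof of Theorem \ref{th1} concluded.} Let $\mathcal K\subset\Omega_T$ be compact. Choose $\omega>0$ such that $u\leqslant2\omega$ in a relative neighborhood $\mathcal U$ of $\mathcal K$ in $\Omega_T$. Then choose $\rho>0$ such that $z+Q^\omega_\rho\Subset\mathcal U$ for all $z\in\Omega\times(0,T)$ near $\mathcal K$. By Lemma \ref{classes}(a),(b) and Proposition \ref{decay},
\[
\osc_{z+Q^\omega_{s\rho}}u\leqslant C\omega s^\beta,\qquad 0<s\leqslant1,
\]
uniformly in $z$. Since $p_i>1$, two Lebesgue points of $u$ near $\mathcal K$ at a small distance $\ell$ lie in one such cylinder with $s\leqslant C(\rho,\omega)\,\ell$. Hence $u$ has a representative that is H\"older continuous with exponent $\beta$ on $\mathcal K$. \qed

\section{Proving Theorem \ref{th2}}

\noindent In this section the index $i$ runs over $2,\dots,N$. Write $x=(x_1,y)$ with $y\in\mathbb{R}^{N-1}$, and set
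\[
H:=x_1^2+|y|^4,\qquad g:=\frac{|y|^2}{H}.
\]
The function $u-3$ is the polar angle of the point $(|y|^2,x_1)$, so $u$ is smooth away from the origin and $1<u<5$. It is invariant under the dilations $(x_1,y)\mapsto(\ell^2x_1,\ell y)$. Its oscillation is therefore $\pi$ in every neighborhood of the origin.

\noindent{\bf Integrability.} We have
\[
D_1u=g,\qquad D_iu=-\frac{2x_1x_i}{H},\qquad |D_yu|\leqslant2g^{\frac12},\qquad \int_{\mathbb{R}}g^2\,dx_1=\frac{\pi}{2|y|^2}.
\]
Since $N-1\geqslant3$, it follows that $g\in L^2_{loc}(\mathbb{R}^N)$. Thus $D_1u\in L^2_{loc}$ and $D_iu\in L^4_{loc}$. These are weak derivatives, because $u$ is smooth on every line that misses the origin. The same holds for every power of $u$.

\noindent{\bf A divergence-free field.} Define
\[
A_1:=\sum_iD_i(x_ig)=\Big(N+1-\frac{4|y|^4}{H}\Big)g,\qquad A_i:=-D_1(x_ig)=\frac{2x_1x_i}{H}\,g .
\]
Here $|D_i(x_ig)|\leqslant7g$ and $|A_i|\leqslant2g^{3/2}$. So these too are weak derivatives, with $A_1\in L^2_{loc}$ and $A_i\in L^{4/3}_{loc}$. Distributional derivatives commute, hence $\dv A=0$ in $\mathcal D'(\mathbb{R}^N)$. Moreover,
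\begin{equation}\label{coerc}
A\cdot Du=\Big(N+1-\frac{4|y|^4}{H}-\frac{4x_1^2}{H}\Big)g^2=(N-3)\,g^2 .
\end{equation}

\noindent{\bf The equation.} For $y\neq0$ put
\[
c_1:=N-3-\frac1{32\,g^2}\sum_i(D_iu)^4,\qquad c_i:=g^{-\frac32}\Big(\frac{(D_iu)^3}{32}-A_i\Big).
\]
The bounds above give $\frac12\leqslant c_1\leqslant N$ and $|c_i|\leqslant3$. For $\xi\in\mathbb{R}^N$ let
\[
b_1(x,\xi):=c_1\xi_1+|\xi_1|^{\frac12}\sum_ic_i\xi_i,\qquad b_i(x,\xi):=\frac{\xi_i^3}{32}-c_i|\xi_1|^{\frac12}\xi_1 .
\]
With $e(\xi):=\xi_1^2+\sum_i\xi_i^4$, we have
\[
b(x,\xi)\cdot\xi=c_1\xi_1^2+\frac1{32}\sum_i\xi_i^4\geqslant\frac{e(\xi)}{32},\qquad |b_1|\leqslant4N\,e(\xi)^{\frac12},\qquad |b_i|\leqslant4\,e(\xi)^{\frac34}.
\]
The choice of $c_i$ gives $b_i(x,Du)=A_i$. The choice of $c_1$ and \eqref{coerc} give $b(x,Du)\cdot Du=A\cdot Du$. Since $D_1u>0$ a.e., it follows that $b_1(x,Du)=A_1$ as well.

Finally, take a continuous function $0\leqslant\chi\leqslant1$ that equals $1$ on $[1,5]$ and is supported in $[\frac12,6]$. For $s>0$ define
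\[
a_j(x,t,s,\xi):=\chi(s)\,b_j(x,\xi)+(1-\chi(s))\,s^{\mu_j}|\xi_j|^{p_j-2}\xi_j,\qquad j=1,\dots,N .
\]
For small $s$ these are the coefficients of the prototype. They are Carath\'eodory functions and satisfy \eqref{str2} for all $s>0$ and all $\xi$, with a suitable $L$. By the identity in the proof of Lemma \ref{classes}(a), they satisfy \eqref{str}. Since $a(x,t,u,Du)=A$, we conclude that $u_t-\dv a(x,t,u,Du)=0$. \qed

\begin{remark}
The example does not depend on the details of the definition of solution. By mollification, $\int A\cdot D\varphi\,dx=0$ for every compactly supported $\varphi\in W^{1,1}$ with $D_j\varphi\in L^{p_j}$, so the integral formulation of \cite{PartIII} holds. Also, near the origin $|Du|^2+|D^2u|\leqslant C/H\leqslant C|y|^{-4}$. Hence for $N\geqslant18$ every power of $u$ even belongs to $W^{2,4}_{loc}(\mathbb{R}^N)$.
\end{remark}

\end{document}
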